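% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\input amstex
\documentstyle{amsppt}
\define\R{\Bbb R}
\define\HOD{\text{\rm HOD}}
\define\proj{\text{\rm proj}}
\define\dom{\text{\rm dom}}

\topmatter
\title
A short proof of Zapletal's interpolation theorem
\endtitle
\abstract
Zapletal showed, using large cardinals, that if $\frak x$ is a tame cardinal invariant and $\frak x=\aleph_1$ provably yields weak club guessing, then $\frak b\leq\frak x$ is provable. This note derives the theorem from an iteration of two classical posets, with no new ideals and no analysis of games.
\endabstract
\endtopmatter

\document

\head 0. Introduction\endhead

The purpose of this note is to simplify the proof of a theorem of Zapletal \cite{Z1}. It says that the bounding number alone accounts for the influence of tame cardinal invariants on the following prediction principle.

\definition{0.1. Definition}
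{\bf Weak club guessing}, WCG, holds if some family of size $\aleph_1$, consisting of subsets of $\omega_1$ of ordertype $\omega$, has the property that no club in $\omega_1$ is almost disjoint from all its members.
\enddefinition

The principle follows from $\frak b=\aleph_1$ (Lemma 1.1). By the next theorem, a derivation of WCG from $\frak x=\aleph_1$ can always be routed through $\frak b=\aleph_1$.

\proclaim{0.2. Theorem} {\rm \cite{Z1}}
Let $\frak x$ be a tame invariant. If the implication $\frak x=\aleph_1\to$ WCG is a theorem of ZFC+LC, then so is the inequality $\frak b\leq\frak x$.
\endproclaim

Here LC may be ``there are $\omega_1$ many Woodin cardinals'' or ``there is a proper class of measurable Woodin cardinals'', as in \cite{Z1}. It may also be just ``there are infinitely many Woodin cardinals with a measurable above them''. The forcing counterpart of the theorem provides one model for all invariants at once.

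\proclaim{0.3. Theorem} {\rm \cite{Z1}}
Assume that the measurable Woodin cardinals form a proper class. Then a single poset forces that WCG fails, that $\frak b=\aleph_2$, and that $\frak x=\aleph_1$ for every tame invariant $\frak x$ for which $\frak x<\frak b$ can be forced.
\endproclaim

The proof in \cite{Z1} introduces $\sigma$-ideals on spaces of countable clubs and forces with a tower of their quotients. It takes one game to show that the quotients are proper and another for the tower. It then needs a dichotomy for the new ideals, which is lifted to their transfinite powers as in \cite{Z2}, by the determinacy of long games.

I will instead alternate Laver forcing \cite{L} with Shelah's poset for adding a club almost disjoint from the ladders of one ladder system (see \cite{S, AS}). The point is to compute the ladder system from the preceding Laver real. A generic club over a countable model, together with a condition bounding it, can then be computed from that real as well. Consequently only Laver trees have to be analyzed. A single induction, Lemma 2.4, gives both the dichotomy for these trees and the description of the reals in the extension.

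Several ingredients are borrowed. The use of $\Sigma^2_1$ absoluteness and the Borel presentation of iterations come from \cite{Z2}; the general theory is in \cite{Z3}. Lemma 2.1 is a forcing version of the Laver dichotomy of \cite{GRSS}, proved by the familiar rank argument. The limit step of Lemma 2.4 is modeled on Shelah's proof that properness is preserved. Lemma 2.5 is in substance a result of \cite{Z2}, where it rests on long games. Its proof here adapts the Solovay model argument of \cite{SZ, Section 4} by means of Vop\v enka's theorem; see \cite{Sc} for related arguments about a single real. Goto \cite{G, Section 5} codes ladders by reals in a similar way, and uses an auxiliary Laver extension to prove the Borel conjecture in the iteration of Zapletal's poset.

Large cardinals enter only through the first two of the following standard facts.

\proclaim{0.4. Fact} {\rm (Woodin; \cite{La, Section 3.2})}
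If there is a proper class of measurable Woodin cardinals, then a $\Sigma^2_1$ sentence with real parameters that is true in one set-generic extension is true in all set-generic extensions satisfying CH.
\endproclaim

\proclaim{0.5. Fact} {\rm (Martin, Steel, Woodin; \cite{La, N})}
Let $\kappa$ be a limit of Woodin cardinals with a measurable above it.
\roster
\item Forcing of size $<\kappa$ does not change the truth of projective statements with real parameters.
\item $L(\R)$ satisfies AD. Hence every set of reals wellorderable in $L(\R)$ is countable, and by {\rm \cite{M, 6C}} every projective set is the projection $\proj[U]$ of a tree $U\in L(\R)$ on $\omega\times\text{\rm Ord}$.
\endroster
\endproclaim

\proclaim{0.6. Fact} {\rm (Vop\v enka; see \cite{J, Chapter 15})}
(ZF) If $a$ is a set of ordinals, then every real lies in a set-generic extension of $\HOD_a$, the ZFC model of sets hereditarily definable from $a$ and ordinals.
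\endproclaim

The poset in the last fact is a copy of the family of nonempty sets of reals definable from $a$ and ordinals. The sets containing a given real form a generic filter, and no choice is needed to see this.

For unexplained notation and the basic theory of intermediate extensions see \cite{J}. Reals are elements of $\omega^\omega$, and $\dot x/g$ is the value of the name $\dot x$ under the filter $g$. An invariant is {\it tame} if it is defined as the least size of a set $A\subset\R$ satisfying
$$\phi(A)\ \land\ \forall u\in\R\ \exists y\in A\ \theta(u,y),$$
where $\phi$ quantifies only over $\omega$ and $A$, and $\theta$ is projective and does not refer to $A$. Real parameters are allowed. As usual, invariants are understood to be uncountable; without this convention, read $\frak x\leq\aleph_1$ for $\frak x=\aleph_1$.

A {\it countable model} is a countable transitive model $N$ of a large finite fragment of ZFC, equipped with an enumeration. Its generic extensions $N[g]$ are enumerated through names. Whenever an object is chosen from such a model, the first suitable one is taken. The $N$-generic filters on a given poset form a Borel set, and by the forcing theorem truth in $N[g]$ depends on $g$ in a Borel way. Therefore the recursions of length $\omega$ in Lemmas 1.3 and 2.1, when performed over $N[g]$, give Borel functions of $g$ and their other data. Borel sets and functions are reinterpreted in generic extensions through their codes.

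\head 1. The posets $Q(x)$\endhead

For each countable limit ordinal $\gamma$ choose once and for all an injection $i_\gamma:\gamma\to\omega$ and ordinals $0=\gamma_0<\gamma_1<\dots$ converging to $\gamma$. A real $x$ determines the ladders
$$C_\gamma(x)=\bigcup_n\{\beta\in[\gamma_n,\gamma_{n+1}): i_\gamma(\beta)\leq x(n)\}.$$
Two properties are immediate.
\roster
\item"(A)" $C_\gamma(x)\cap\beta$ is finite for every $\beta<\gamma$.
\item"(B)" If $d$ is a cofinal subset of $\gamma$ of ordertype $\omega$, and $x$ eventually dominates the function $n\mapsto\sup i_\gamma''(d\cap\gamma_{n+1})$, then $d\setminus C_\gamma(x)$ is finite.
\endroster

For completeness, here is the easy implication from \cite{Z1}.

\proclaim{1.1. Lemma}
If $\frak b=\aleph_1$, then WCG holds.
\endproclaim

\demo{Proof}
Let $X$ be an unbounded family of $\aleph_1$ increasing functions. It is unbounded on every infinite subset of $\omega$. If $\gamma$ is a limit point of a club $E$, then $E$ contains an ordinal $\beta_n\in[\gamma_n,\gamma_{n+1})$ for infinitely many $n$, and some $x\in X$ satisfies $i_\gamma(\beta_n)\leq x(n)$ for infinitely many of these. So the infinite sets of the form $C_\gamma(x)$, $x\in X$, witness WCG. \qed
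\enddemo

\definition{1.2. Definition}
$Q(x)$ is the set of closed bounded subsets of $\omega_1$ which meet every $C_\gamma(x)$ in a finite set. It is ordered by end-extension.
\enddefinition

If $c$ is a condition and $\sup c<\beta<\omega_1$, then $c\cup\{\beta\}$ is a stronger condition. Thus the union of a generic filter is a club almost disjoint from every $C_\gamma(x)$.

\proclaim{1.3. Lemma}
Let $N$ be a countable model and $\delta=\omega_1^N$. Suppose that $N$ contains $\langle C_\gamma(x):\gamma<\delta\rangle$, and let $Q(x)^N$ be the poset it defines from this sequence. Every condition of $Q(x)^N$ belongs to an $N$-generic filter whose union $e$ satisfies $e\cup\{\delta\}\in Q(x)$.
\endproclaim

\demo{Proof}
Let $c\in Q(x)^N$ and let $D\in N$ be dense. I claim that $c$ has an extension in $D$ containing no new points of $C_\delta(x)$. Inside $N$, choose for each countable $\beta>\sup c$ a condition $c_\beta\leq c\cup\{\beta\}$ in $D$. Then find a limit ordinal $\gamma$ with $\sup c<\gamma<\delta$ such that $c_\beta\subset\gamma$ whenever $\sup c<\beta<\gamma$. By (A), some $\beta<\gamma$ lies above $\sup c$ and above all points of $C_\delta(x)\cap\gamma$. The set $c_\beta\setminus c\subset[\beta,\gamma)$ misses $C_\delta(x)$, as claimed.

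Starting from the given condition, meet the dense sets of $N$ one after another by such extensions. The union $e$ is closed and cofinal in $\delta$. The intersection of $e\cup\{\delta\}$ with $C_\gamma(x)$ is finite for $\gamma<\delta$ because $e\cap\gamma$ is contained in a condition, for $\gamma=\delta$ by construction, and for $\gamma>\delta$ by (A). \qed
\enddemo

If $N$ is the collapse of a countable elementary submodel, then $e\cup\{\delta\}$ is a master condition for that submodel. Thus $Q(x)$ is proper.

\head 2. The trees of generic filters\endhead

A {\it Laver tree} is a tree in $\omega^{<\omega}$ with a stem, in which the stem and all nodes above it have infinitely many immediate successors. Laver forcing $\Bbb L$ consists of these trees under inclusion. It is proper, and its generic filter consists of the ground model Laver trees having the generic real as a branch.

For $s\in\omega^{<\omega}$ and $h:\omega^{<\omega}\to\omega$ put
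$$[s,h]=\{x\in\R: s\subset x\text{ and }x(n)\geq h(x\restriction n)\text{ for all }n\geq|s|\}.$$
A real $x$ is {\it strongly dominating} over a model if for every $h$ in the model, $x\in[x\restriction k,h]$ for all large $k$. A Laver generic real has this property by density.

\proclaim{2.1. Lemma}
Let $N$ be a countable model in which a poset $R$ forces $\dot x$ to be strongly dominating over the ground model, and let $r\in R$. There is a Laver tree with an assignment $x\mapsto g_x$ of $N$-generic filters on $R$ to its branches, such that $r\in g_x$ and $\dot x/g_x=x$.
\endproclaim

\demo{Proof}
Work in $N$ at first. Call a pair $(q,s)\in R\times\omega^{<\omega}$ {\it good} if for every $h$ some extension of $q$ forces $\dot x\in[s,h]$.

For every $q$ there are arbitrarily long $s$ with $(q,s)$ good. Otherwise there is $k$ such that each $s$ of length at least $k$ has a counterexample $h_s$. Let $h(t)=\sup\{h_s(t):s\subseteq t,\ |s|\geq k\}$. Some extension of $q$ forces $\dot x\in[s,h]$ for a specific $s$ of length at least $k$. Since $[s,h]\subseteq[s,h_s]$, this is a contradiction.

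Given a good pair $(q,s)$ and an open dense set $D$, assign ranks to finite sequences as follows. A sequence $t$ has rank $0$ if it properly extends $s$ and $(q',t)$ is good for some $q'\leq q$ in $D$. Otherwise its rank is the least ordinal $\beta$, if there is one, such that infinitely many immediate successors of $t$ have rank less than $\beta$.

I claim that $s$ has a rank. Suppose not. An unranked sequence has only finitely many ranked immediate successors, so there is $h$ such that $t^\smallfrown m$ is unranked whenever $t$ is unranked and $m\geq h(t)$. Choose $q'\leq q$ in $D$ forcing $\dot x\in[s,h]$, and then $t$ longer than $s$ with $(q',t)$ good. Some extension of $q'$ forces $t\subset\dot x$. Hence $t$ extends $s$, and $t(n)\geq h(t\restriction n)$ for $|s|\leq n<|t|$. This makes $t$ unranked, although it has rank $0$.

Now enumerate the open dense sets of $N$ as $D_0,D_1,\dots$ and grow the tree. Put $q_0=r$ and take as the stem some $s_0$ with $(q_0,s_0)$ good. Having reached a good pair $(q_n,s_n)$, use the ranks defined from this pair and $D_n$. Beginning with $s_n$, admit above each node of positive rank its infinitely many immediate successors of smaller rank. Every path reaches a node $s_{n+1}$ of rank $0$ in finitely many steps. There choose $q_{n+1}\leq q_n$ in $D_n$ with $(q_{n+1},s_{n+1})$ good, and repeat.

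The result is a Laver tree. Along any branch $x$ the conditions $q_n$ generate an $N$-generic filter $g_x$. By goodness, $q_n$ forces no value of $\dot x$ that conflicts with $s_n$. Therefore $\dot x/g_x=\bigcup_ns_n=x$. \qed
\enddemo

The next task is to repeat such a step countably many times.

\definition{2.2. Definition}
Let $0<\alpha<\omega_1$. An {\bf $\alpha$-tree} $T$ is a sequence of Borel functions $T_\xi:\R^\xi\to\Bbb L$, $\xi<\alpha$. Its set of {\bf branches} $[T]$ consists of the sequences $\vec x=\langle x_\xi:\xi<\alpha\rangle$ such that each $x_\xi$ is a branch of $T_\xi(\vec x\restriction\xi)$.
\enddefinition

Note that any shorter sequence obeying this requirement extends to a branch.

A {\it chain} in a countable model $N$ is a sequence $\langle R_\xi:\xi\leq\alpha\rangle\in N$ of posets, with $R_0$ trivial, each of which is a complete suborder of the later ones. If $g\subset R_\xi$ is $N$-generic and $\xi\leq\eta$, the quotient $R_\eta/g$ consists of the conditions compatible with all members of $g$. Its generic filters over $N[g]$ are exactly the $N$-generic filters on $R_\eta$ that include $g$. It follows that every $p\in R_\eta/g$ can be extended within $R_\eta/g$ into any dense subset of $R_\eta$ lying in $N$. It also follows that for $\xi\leq\zeta\leq\eta$ some condition in $R_\zeta/g$ forces $p$ to remain in the quotient by the generic filter on $R_\zeta$. Call such a condition a {\it reduction} of $p$.

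\definition{2.3. Definition}
A {\bf rule} for the chain is a pair of Borel functions. The first assigns a Laver tree to each triple $(\xi,g,r)$, where $\xi<\alpha$, $g\subset R_\xi$ is $N$-generic and $r\in R_{\xi+1}/g$. The second assigns to the triple and to each branch $x$ of its tree an $N$-generic filter $F(\xi,g,r,x)\subset R_{\xi+1}$ including $g\cup\{r\}$.
\enddefinition

\proclaim{2.4. Lemma}
Given a chain, a rule and $p\in R_\alpha$, there is an $\alpha$-tree $T$ whose branches $\vec x$ determine increasing sequences of $N$-generic filters $g_\xi\subset R_\xi$, $\xi\leq\alpha$, so that
\roster
\item $g_\xi$ is a Borel function of $\vec x\restriction\xi$
\item for each $\xi<\alpha$ there is $r$ with $g_{\xi+1}=F(\xi,g_\xi,r,x_\xi)$
\item $p\in g_\alpha$.
\endroster
\endproclaim

\demo{Proof}
By induction on $\eta\leq\alpha$ I describe, for all $\xi\leq\eta$, a procedure leading from $\xi$ to $\eta$. Its input is an $N$-generic filter $g_\xi\subset R_\xi$ and a condition $p\in R_\eta/g_\xi$. At each $\zeta\in[\xi,\eta)$ it offers a Laver tree and receives a branch $x_\zeta$. It produces increasing generic filters $g_\zeta$, $\xi\leq\zeta\leq\eta$, which satisfy (2) and $p\in g_\eta$. The filter $g_\zeta$ and the tree offered at $\zeta$ are Borel functions of the input and of the branches received before $\zeta$. The lemma is the case $\xi=0$, $\eta=\alpha$.

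If $\xi=\eta$, then $p\in g_\xi$ and there is nothing to do. If $\xi<\eta=\zeta+1$, go from $\xi$ to $\zeta$ with a reduction of $p$. Then $p\in R_\eta/g_\zeta$, and the rule applied to $(\zeta,g_\zeta,p)$ makes the last step.

If $\eta>\xi$ is a limit, fix ordinals $\xi=\eta_0<\eta_1<\dots$ converging to $\eta$, and enumerate the dense subsets of $R_\eta$ in $N$ as $D_0,D_1,\dots$ Let $p_0=p$. Given $g_{\eta_n}$ and $p_n\in R_\eta/g_{\eta_n}$, choose $p_{n+1}\leq p_n$ in $D_n\cap(R_\eta/g_{\eta_n})$, and go from $\eta_n$ to $\eta_{n+1}$ with a reduction of $p_{n+1}$. This ensures that $p_{n+1}\in R_\eta/g_{\eta_{n+1}}$. Let $g_\eta$ be the generic filter generated by the conditions $p_n$. Its members are compatible with all members of $g_{\eta_n}$, so the generic filters $g_\eta\cap R_{\eta_n}$ and $g_{\eta_n}$ coincide.

Each procedure is composed of countably many Borel operations, so the functions obtained are Borel. Give them constant values on the Borel set of sequences which fail to follow the offered trees. \qed
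\enddemo

The first application of Lemma 2.4 is the place where the bounding number enters.

\proclaim{2.5. Lemma}
Assume that $L(\R)$ satisfies AD, and let $T$ be an $\alpha$-tree. If $[T]$ is covered by fewer than $\frak b$ projective sets, then one of them includes $[S]$ for some $\alpha$-tree $S$.
\endproclaim

\demo{Proof}
Identify $\R^\alpha$ with $\R$ through a bijection between $\alpha\times\omega$ and $\omega$. Write the sets as $\proj[U_j]$, $j\in J$, where $U_j\in L(\R)$ and $|J|<\frak b$. Let $a_j\in L(\R)$ be a set of ordinals coding $U_j$ and the bijection. All the models $\HOD$ below are computed in $L(\R)$, so each of them has only countably many reals.

Construct $\vec x\in[T]$ recursively so that $x_\xi$ is strongly dominating over $\HOD_{a_j,\vec x\restriction\xi}$ for every $j\in J$. This is possible because at stage $\xi$ these models together contain fewer than $\frak b$ functions from $\omega^{<\omega}$ to $\omega$. Some $h$ dominates each of them off a finite set, and the Laver tree $T_\xi(\vec x\restriction\xi)$ has a branch in $[s,h]$, where $s$ is its stem.

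Fix $j$ with $\vec x\in\proj[U_j]$, and write $U=U_j$ and $W=\HOD_{a_j}$. By Fact 0.6, $\vec x$ lies in a generic extension of $W$. In that extension:
\roster
\item $\vec x\in\proj[U]$, by the absoluteness of wellfoundedness
\item each $x_\xi$ is strongly dominating over $W[\vec x\restriction\xi]$, since this model is contained in $\HOD_{a_j,\vec x\restriction\xi}$.
\endroster
Passing below a suitable condition, we obtain in $W$ a complete Boolean algebra and names $\dot x_\xi$, $\xi<\alpha$, for which (1) and (2) are forced. Let $R_\xi$ be the set of nonzero elements of the complete subalgebra generated by the values $\|\dot x_\zeta(n)=m\|$, $\zeta<\xi$. The $R_\xi$-extension of $W$ is the one generated by the first $\xi$ of the reals. So $\dot x_\xi$ may be viewed as an $R_{\xi+1}$-name for a real strongly dominating over the $R_\xi$-extension, and $R_\alpha$ forces (1).

Let $N$ be the transitive collapse of a countable elementary submodel of a large rank initial segment of $W$, containing these objects and all ordinals $\leq\alpha$. Denote the collapse of $U$ by $\bar U$, and keep the notation for the chain and the names. Lemma 2.1, applied to the models $N[g]$ and the posets $R_{\xi+1}/g$, is a rule satisfying $\dot x_\xi/F(\xi,g,r,x)=x$. Let $S$ be the $\alpha$-tree that Lemma 2.4 provides for this rule. Every branch of $S$ equals $\langle\dot x_\xi/g_\alpha:\xi<\alpha\rangle$ for its filter $g_\alpha$, and so belongs to $\proj[\bar U]$. Finally, $\proj[\bar U]\subseteq\proj[U]$, as is seen by applying the inverse of the collapse to the ordinal coordinates. \qed
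\enddemo

\head 3. The iteration\endhead

Assume for now that CH holds and that there are infinitely many Woodin cardinals with a measurable above. Let $\langle P_\beta:\beta\leq\omega_2\rangle$ be the countable support iteration whose iterand at stage $\beta$ is $\Bbb L*\dot Q(\dot\ell_\beta)$, where $\ell_\beta$ is the real added by the first factor. Write $P=P_{\omega_2}$. Conditions are functions with countable domains. The ladders are always computed from the injections and cofinal sequences fixed in the ground model.

\proclaim{3.1. Lemma}
$P$ preserves cardinals, and forces $\frak b=\aleph_2$ and the failure of WCG.
\endproclaim

\demo{Proof}
Under CH, a countable support iteration of length $\omega_2$ of proper posets of size continuum is proper and $\aleph_2$-c.c., and it forces $\frak c\leq\aleph_2$ \cite{S, Chapter III}. This applies to $P$ when the two factors of each stage are counted separately. In particular, any $\aleph_1$ many reals or countable subsets of $\omega_1$ in the extension appear together at some stage $\beta<\omega_2$. The real $\ell_\beta$ dominates all reals of that stage, so $\frak b=\aleph_2$. By (B), each set of ordertype $\omega$ from that stage is almost contained in some $C_\gamma(\ell_\beta)$. It is therefore almost disjoint from the club added by $Q(\ell_\beta)$. \qed
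\enddemo

Fix a tame invariant $\frak x$, defined by formulas $\phi$ and $\theta$. The following property of a witness is the Laver case of the one used in \cite{Z2}.

\definition{3.2. Definition}
A set $A\subset\R$ is {\bf robust} if $\phi(A)$ holds, and for every nonzero $\alpha<\omega_1$, every $\alpha$-tree $T$ and every Borel $f:[T]\to\R$ there are $y\in A$ and an $\alpha$-tree $S$ such that $[S]\subseteq[T]$ and $\theta(f(\vec x),y)$ holds for all $\vec x\in[S]$.
\enddefinition

\proclaim{3.3. Lemma}
If there is a robust set, then $P$ forces $\frak x=\aleph_1$.
\endproclaim

\demo{Proof}
Let $A$ be robust. It has size at most $\aleph_1$, and $\phi(A)$ is absolute. So, given $p\in P$ and a name $\dot u$ for a real, it suffices to find $y\in A$ and a condition forcing both $p\in\dot G$ and $\theta(\dot u,\check y)$.

Choose a large $\lambda$, a countable model $N$, and an elementary embedding $\pi:N\to V_\lambda$ whose range contains $p$, $\dot u$, the iteration and the choices made in Section 1. Let $\delta=\omega_1^N$ and $\alpha=\omega_2^N$, and let $\langle R_\xi:\xi\leq\alpha\rangle$ be the preimage of the iteration. Note that $\pi$ is the identity below $\delta$, and that the generic extensions of $N$ considered below have $\delta$ as their $\omega_1$ and compute the ladders below $\delta$ correctly.

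Define a rule for this chain. Given an $N$-generic $g\subset R_\xi$ and $r\in R_{\xi+1}/g$, the last coordinate of $r$ evaluates to a condition $(t,\dot c)$ of the two-step iterand in $N[g]$. Lemma 2.1, applied to Laver forcing in $N[g]$ below $t$, gives a Laver tree whose branches $x$ are Laver generic over $N[g]$ and pass through $t$. For each such $x$, Lemma 1.3 gives an $N[g][x]$-generic filter on $Q(x)^{N[g][x]}$ containing $\dot c/x$. Let $F(\xi,g,r,x)$ be the filter on $R_{\xi+1}$ determined by $g$, $x$ and this last filter.

Apply Lemma 2.4 to this rule and $\pi^{-1}(p)$, obtaining an $\alpha$-tree $T$. For every $\vec x\in[T]$, the $\xi$-th Laver real of the filter $g_{\xi+1}$ is $x_\xi$. Its $\xi$-th club $e_\xi\subset\delta$ is a Borel function of $\vec x\restriction(\xi+1)$, and
$$e_\xi\cup\{\delta\}\in Q(x_\xi).\tag{$*$}$$
Let $f(\vec x)=\pi^{-1}(\dot u)/g_\alpha$, and take $y\in A$ and $S$ as in Definition 3.2. The properties of $S$, $T$, $f$, $y$ and the filters are projective; for $(*)$ this is because only the ladders up to $\delta$ matter. By Fact 0.5 they persist to the $P$-extension and to all intermediate stages.

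Write $\dot x_\xi$ for the name $\dot\ell_{\pi(\xi)}$, and $\dot e_\xi$ for the set computed as above from $\langle\dot x_\zeta:\zeta\leq\xi\rangle$. Define a condition $q\in P$ with domain $\pi''\alpha$ by
$$q(\pi(\xi))=\bigl(S_\xi(\langle\dot x_\zeta:\zeta<\xi\rangle),\ \dot e_\xi\cup\{\delta\}\bigr).$$
This is legitimate by induction on $\xi$. Indeed, $q\restriction\pi(\xi)$ followed by the first entry forces that $\langle\dot x_\zeta:\zeta\leq\xi\rangle$ extends to a branch of $S$, hence of $T$. By $(*)$ it then forces the second entry to be a condition.

Let $G\subset P$ be generic over $V$ with $q\in G$. The reals $x_\xi=\dot x_\xi/G$ form a branch $\vec x$ of $S$; let $g_\xi$ be its filters. I claim that $\pi''g_\xi\subset G$ for all $\xi\leq\alpha$. This is trivial for $\xi=0$.

Suppose that the claim holds for $\xi<\alpha$, and write $G'=G\cap P_{\pi(\xi)}$. Then $\pi$ lifts to an elementary embedding $N[g_\xi]\to V_\lambda[G']$. Each tree in the Laver filter over $N[g_\xi]$ is fixed by this embedding and has $x_\xi$ as a branch, so it belongs to the Laver filter given by $G$. Thus $\pi$ lifts further to $N[g_\xi][x_\xi]\to V_\lambda[G'][x_\xi]$. Each condition in the club filter over $N[g_\xi][x_\xi]$ is a bounded subset of $\delta$, so it is fixed too. It is also an initial segment of $e_\xi\cup\{\delta\}$, so it belongs to the filter on $Q(x_\xi)$ given by $G$. This proves the claim for $\xi+1$.

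If $\xi$ is a limit and $r\in g_\xi$, then $\dom(\pi(r))=\pi''\dom(r)$, because $\dom(r)$ is countable in $N$. By induction, $\pi(r)\restriction(\beta+1)\in G$ for every $\beta\in\dom(\pi(r))$. In any countable support iteration this implies $\pi(r)\in G$, and the claim is proved.

The case $\xi=\alpha$ shows that $p\in G$ and that $\dot u/G=\pi^{-1}(\dot u)/g_\alpha=f(\vec x)$. Since $\vec x\in[S]$, the formula $\theta(\dot u/G,y)$ holds in $V[G]$. So $q$ is as required. \qed
\enddemo

Now drop the assumption of CH. The poset for both theorems is
$$P^*=\text{\rm Coll}(\omega_1,\R)*\dot P.$$
It does not depend on $\frak x$. Its first factor forces CH and adds no reals. Both factors preserve $\omega_1$ and are smaller than the least inaccessible cardinal, so they preserve each version of LC. By Lemma 3.1, $P^*$ forces $\frak b=\aleph_2$ and the failure of WCG.

Observe that {\it LC and $\frak x<\frak b$ together imply that a robust set exists}. Indeed, let $A$ be a witness for $\frak x$ of size less than $\frak b$. Given $T$ and $f$, the projective sets $\{\vec x\in[T]:\theta(f(\vec x),y)\}$, $y\in A$, cover $[T]$. Lemma 2.5 then supplies $y$ and $S$.

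\demo{Proof of Theorem 0.3}
Suppose that $\frak x<\frak b$ holds in some set-generic extension. That extension still has a proper class of Woodin cardinals, so it has a robust set. Countable ordinals, $\alpha$-trees and Borel functions are coded by reals, and so the existence of a robust set is a $\Sigma^2_1$ sentence. By Fact 0.4 it holds after forcing with $\text{\rm Coll}(\omega_1,\R)$. By Lemma 3.3, $P^*$ forces $\frak x=\aleph_1$. \qed
\enddemo

\demo{Proof of Theorem 0.2}
Argue in ZFC+LC and suppose that $\frak x<\frak b$. There is a robust set, and it stays robust after the collapse because no reals are added. By Lemmas 3.1 and 3.3, the $P^*$-extension satisfies ZFC+LC, $\frak x=\aleph_1$ and the negation of WCG. This contradicts the implication assumed to be provable. Hence $\frak b\leq\frak x$. \qed
\enddemo

\Refs
\widestnumber\key{GRSS}

\ref\key AS \by U. Abraham and S. Shelah \paper Coding with ladders a well-ordering of the reals \paperinfo arXiv:math/0104195 \endref

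\ref\key G \by T. Goto \paper On several questions concerning the Borel conjecture and its dual \paperinfo arXiv:2612.48073 \endref

\ref\key GRSS \by M. Goldstern, M. Repick\'y, S. Shelah and O. Spinas \paper On tree ideals \jour Proc. Amer. Math. Soc. \vol 123 \yr 1995 \pages 1573--1581 \endref

\ref\key J \by T. Jech \book Set Theory \bookinfo third edition \publ Springer \yr 2003 \endref

\ref\key L \by R. Laver \paper On the consistency of Borel's conjecture \jour Acta Math. \vol 137 \yr 1976 \pages 151--169 \endref

\ref\key La \by P. Larson \book The Stationary Tower \bookinfo University Lecture Series 32 \publ Amer. Math. Soc. \yr 2004 \endref

\ref\key M \by Y. Moschovakis \book Descriptive Set Theory \bookinfo second edition \publ Amer. Math. Soc. \yr 2009 \endref

\ref\key N \by I. Neeman \paper Determinacy in $L(\R)$ \inbook Handbook of Set Theory \publ Springer \yr 2010 \endref

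\ref\key S \by S. Shelah \book Proper and Improper Forcing \bookinfo second edition \publ Springer \yr 1998 \endref

\ref\key Sc \by J. Schilhan \paper Universal domination and idealized forcing \paperinfo arXiv:2608.18964 \endref

\ref\key SZ \by S. Shelah and J. Zapletal \paper Games with creatures \paperinfo arXiv:math/0212042 \endref

\ref\key Z1 \by J. Zapletal \paper An interpolation theorem \paperinfo arXiv:math/0109027 \endref

\ref\key Z2 \by J. Zapletal \paper Isolating cardinal invariants \paperinfo arXiv:math/0106202 \endref

\ref\key Z3 \by J. Zapletal \paper Descriptive set theory and definable forcing \jour Mem. Amer. Math. Soc. \vol 167 \yr 2004 \endref

\endRefs

\enddocument
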